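\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{cr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\keep}{\mathsf{keep}}
\newcommand{\set}{\mathsf{set}}
\newcommand{\clear}{\mathsf{clear}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\title{Sharp Exponents for the Complement and Intersection\\
of Regular Expressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c(n)$ be the size needed, in the worst case, by a regular expression for
the complement of a regular expression of size $n$, over a fixed alphabet with
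at least two letters. It is known that $c(n)=2^{2^{\Theta(n)}}$. We determine
the constant in the top exponent, and also the second-order term:
\[
  \log\log c(n)=\frac n4-\log n+O(\log\log n).
\]
Both the lower and the upper bound are new. The lower bound is attained by an
explicit binary expression with three stars. The upper bound rests on a
structure theorem: an expression that is nearly the hardest to complement
consists of a few long shift registers. When only alphabet symbols are counted,
the constant $1/4$ becomes $1/2$. For the intersection of a fixed number of
expressions, of sizes $n_1\ge\dots\ge n_k$, we prove the tight bound
$2^{\Theta(n_2\cdots n_k(1+\log(n_1/n_2)))}$.
\end{abstract}

\section{Introduction}

This paper is about two quantitative questions on regular expressions.
\begin{enumerate}
\item The complement of an expression of size $n$ may need size
  $2^{2^{\gamma n}}$ for some $\gamma>0$. How large can $\gamma$ be?
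\item How does the size needed for the intersection of $k$ expressions depend
  on their individual sizes?
\end{enumerate}
Here the size of an expression is its number of symbols and operators, and all
logarithms are binary. The largest possible blow-up under complement and under
intersection of two expressions was posed as an open problem by Ellul, Krawetz,
Shallit and Wang~\cite{EKSW}. Gelade and Neven~\cite{GN} proved that it is
double exponential for the first operation and exponential for the second, and
pointed out that this leaves the precise rates open.

Our main result, Theorem~\ref{thm:complement}, answers the first question. The
worst-case size $c(n)$ of the complement satisfies
\[
  \Omega\Bigl(\frac{2^{n/4}}{n}\Bigr)\ \le\ \log c(n)\ \le\
  O\Bigl(\frac{2^{n/4}\log^4 n}{n}\Bigr).
\]
The uncertainty about $\log c(n)$, which was a factor exponential in $n$, thus
drops to a factor polylogarithmic in $n$. Theorem~\ref{thm:intersection}
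answers the second question for every fixed $k$, up to a constant factor in the
exponent. Table~\ref{tab:overview} compares these results with the best earlier
bounds known to us.

The main technical work concerns shift registers. Each factor $(0+1)$ in a
concatenation costs four symbols and gives the subset automaton one bit of
memory, which explains the term $n/4$. A register of $m$ bits moves in a de
Bruijn graph, whose smallest balanced separators have about $2^m/m$ nodes, which
explains the division by $n$. For the lower bound we add a constant number of
symbols to such a register, so that \emph{every} nondeterministic automaton for
the complement has to keep track of its exact contents. For the upper bound we
show that nothing does much better. Either the subset automaton is easily cut
apart, or all but $O(\log n)$ symbols of the expression belong to shift
registers. In the second case we cut the automaton by following the smallest of
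a family of bit patterns as it travels through the registers.

The lower bound $2^{2^{\Omega(n)}}$ of~\cite{GN} uses four letters and extends
an argument of Ehrenfeucht and Zeiger~\cite{EZ}. Gruber and Holzer~\cite{GH08}
introduced a different method, based on star height and cycle rank, and later
obtained $2^{2^{\Theta(n)}}$ over a binary alphabet~\cite{GH09}. The matching
upper bound comes from determinization and state elimination. It is
$2^{O(2^w)}$ for an expression with $w$ occurrences of letters, hence
$2^{O(2^{n/2})}$ in terms of size. For the intersection of two expressions of
sizes $n_1\ge n_2$, Gruber and Holzer proved the lower bound
$2^{\Omega(n_2)}$~\cite{GH08} and the upper bound
$2^{O(n_2(1+\log(n_1/n_2)))}$~\cite{GH13}. These agree only if $n_1=O(n_2)$. We
show that the upper bound is the right one. See~\cite{GH14} for a survey of the
area.

Both of our lower bounds use the star height method of~\cite{GH08}, and our
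upper bound for intersection is the separator argument of~\cite{GH13} applied to
$k$ factors. Bounding separators by counting canonical paths is a standard
technique for interconnection networks~\cite{Leighton}. The idea of tracking a
smallest window is borrowed from document fingerprinting~\cite{SWA}.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
 & earlier bounds & this paper\\ \hline\hline
complement, size $n$ & $2^{\Omega(n)}$,\ \ $O(2^{n/2})$ &
  $\Omega(2^{n/4}/n)$,\ \ $O(2^{n/4}\log^4 n/n)$\\ \hline
complement, $w$ letter occurrences & $2^{\Omega(w)}$,\ \ $O(2^{w})$ &
  $\Omega(2^{w/2}/w)$,\ \ $O(2^{w/2})$\\ \hline
intersection, $k=2$ & $\Omega(n_2)$,\ \ $O(n_2\lambda)$ &
  $\Theta(n_2\lambda)$\\ \hline
intersection, fixed $k$ & $\Omega(n_2)$,\ \ $O(n_1\cdots n_k)$ &
  $\Theta(n_2\cdots n_k\lambda)$\\ \hline
\end{tabular}
\caption{Lower and upper bounds on the \emph{logarithm} of the worst-case size
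of the result. Here $n_1\ge\dots\ge n_k$ and $\lambda=1+\log(n_1/n_2)$.}
\label{tab:overview}
\end{table}

\smallskip\noindent{\bf Outline.}
Section~\ref{sec:prelim} fixes notation and collects the tools we need.
Section~\ref{sec:queue} presents a family of languages of large star height.
Section~\ref{sec:complement} treats the complement and
Section~\ref{sec:intersection} the intersection. Section~\ref{sec:conclusion}
lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Regular expressions}

Throughout, $\Sigma$ is a finite alphabet containing the letters $0$ and $1$.
Regular expressions are built from the \emph{leaves} $\emptyset$, $\eps$ and
$x\in\Sigma$ by sum, concatenation and star. As in~\cite{GN}, the \emph{size}
$|r|$ of $r$ is the number of nodes of its syntax tree. The \emph{alphabetic
width} of $r$ is its number of letter occurrences. If $r$ has alphabetic width
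$w$, has $e$ other leaves and has $s$ stars, then
\begin{equation}\label{eq:size}
  |r|=2w+2e+s-1 .
\end{equation}
The \emph{star height} $h(L)$ of a regular language $L$ is the least nesting
depth of stars in an expression for $L$.

We use a variant of the usual translation of expressions into automata. For
distinct nodes $p,q$, define a labeled directed multigraph $G(r,p,q)$ as follows.
\begin{itemize}
\item If $r$ is a leaf, it is one edge from $p$ to $q$, labeled $r$.
\item If $r=r_1+r_2$, it is the union of $G(r_1,p,q)$ and $G(r_2,p,q)$.
\item If $r=r_1r_2$, it is the union of $G(r_1,p,v)$ and $G(r_2,v,q)$, for a
  new node $v$.
\item If $r=r_1^*$, it is $G(r_1,p',q')$, for new nodes $p',q'$, together with
  the $\eps$-edges $(p,p')$, $(q',q)$, $(q',p')$ and $(p,q)$.
\end{itemize}
We write $G(r)$ for this graph and call $p$ its \emph{source} and $q$ its
\emph{sink}. No edge enters the source or leaves the sink, and $L(r)$ is the set
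of labels of source--sink paths without $\emptyset$-edges. The graph has at most
$2|r|$ nodes and exactly $w+e+4s$ edges. If labels are ignored, every node is
reachable from the source. If directions are ignored, $G(r)$ is series-parallel.

\subsection{Finite automata and cycle rank}

NFAs may have $\eps$-transitions, and DFAs may be partial. A DFA is
\emph{bideterministic} if it has one final state and no two transitions with the
same label enter the same state. It is \emph{trim} if every state lies on an
accepting path. We identify a set of states with the subgraph it induces, and
\emph{component} always means strongly connected component.

The \emph{cycle rank} $\rk(G)$ of a digraph $G$ is $0$ if $G$ is acyclic. It is
$1+\min_v\rk(G-v)$ if $G$ is strongly connected and has an edge. Otherwise it is
the largest cycle rank of a component. Cycle rank does not increase when passing
to a subgraph, and deleting a node lowers it by at most one;
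see~\cite{Gruber} for background. We rely on the following published results.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item The star height of a regular language is the least cycle rank of an NFA
  accepting it~\cite{Eggan}.
\item If $A$ is a trim bideterministic DFA, then
  $h(L(A))=\rk(A)$~\cite{McNaughton}.
\item If $r$ has alphabetic width $w$, then
  $h(L(r))\le 3\log(w+1)+1$~\cite{GH08}.
\item Every set $W$ of nodes of a graph of treewidth at most two, in particular
  of a series-parallel graph, has a partition into $X,W',W''$ with $|X|\le3$,
  with $|W'|,|W''|\le\frac23|W|$, and with no edge between $W'$ and
  $W''$~\cite{RS}.
\item An expression of alphabetic width $w\ge1$ has an equivalent expression of
  alphabetic width at most $w$ and size $O(w)$~\cite{EKSW}.
\end{enumerate}
\end{theorem}

The next routine lemma lets us move between alphabets.

\begin{lemma}\label{lem:decode}
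Let $\varphi:\Gamma^*\to\Sigma^*$ be a morphism that maps every letter to a
string of length $t\ge1$. Then $h(\varphi^{-1}(L))\le t|\Gamma|\,h(L)$ for every
regular $L\subseteq\Sigma^*$.
\end{lemma}
\begin{proof}
Let $A$ be an NFA for $L$ with $\rk(A)=h(L)$. Let $F$ consist of one cycle
labeled $\varphi(g)$ for each $g\in\Gamma$, these cycles sharing only their
starting state $o$. Form the product of $A$ and $F$, in which
$\eps$-transitions move $A$ alone and letters move both. Relabel a transition by
$g$ if it uses the first transition of the cycle of $g$, and by $\eps$
otherwise. Pair the initial and final states of $A$ with $o$. The resulting NFA
accepts $\varphi^{-1}(L)$, and each of its transitions projects to a transition
of $A$.

We show $\rk(U\times F)\le t|\Gamma|\rk(U)$ for all sets $U$ of states of $A$,
by induction on $|U|$. Each component of $U\times F$ lies in $C\times F$ for a
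component $C$ of $U$. If $C$ has no transition, neither has $C\times F$.
Otherwise choose $v$ with $\rk(C-v)=\rk(C)-1$, delete the at most $t|\Gamma|$
states of $\{v\}\times F$, and apply the induction hypothesis to $C-v$. The
lemma follows by Theorem~\ref{thm:known}(1).
\end{proof}

\subsection{From automata to expressions}

Fix an NFA over $\Sigma$ with state set $Q$, and let $N=|Q|\ge2$. For
$U\subseteq Q$ and $p,q\in Q$, let $R^U_{pq}$ be a smallest expression for the
labels of the nonempty paths from $p$ to $q$ whose inner states lie in $U$. Put
$\sigma(U)=\max_{p,q}|R^U_{pq}|$. Then $\sigma(\emptyset)\le2|\Sigma|+1$, and the
accepted language has an expression of size $O(N\sigma(Q))$. The following rules
are standard; compare~\cite{MY,EZ,GH13}.

\begin{lemma}\label{lem:rules}
\begin{enumerate}
\item $\sigma(U\cup\{v\})\le8\,\sigma(U)$.
\item If $U_1$ and $U_2$ are disjoint and no transition joins them, then
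  $\sigma(U_1\cup U_2)\le3\max\{\sigma(U_1),\sigma(U_2)\}$.
\item If $U\ne\emptyset$, then
  $\sigma(U)\le(5N)^{\lceil\log N\rceil}\max_C\sigma(C)$, where $C$ ranges over
  the components of $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) use $R^U_{pq}+R^U_{pv}(R^U_{vv})^*R^U_{vq}$, and for (2) use
$R^{U_1}_{pq}+R^{U_2}_{pq}$. For (3), list the components in topological order
and split the list into two halves, with unions $U_1$ and $U_2$. No transition
leads from $U_2$ to $U_1$. Cutting a path at its first inner state in $U_2$
gives the expression $R^{U_1}_{pq}+\sum_{v\in U_2}R^{U_1}_{pv}R^{U_2}_{vq}$, so
$\sigma(U)\le5N\max\{\sigma(U_1),\sigma(U_2)\}$. Now recurse on both halves.
\end{proof}

Call a set of states \emph{thin} if its cycle rank is at most one. In
particular, a set is thin if each of its states has at most one outgoing
transition that stays within its component.

\begin{lemma}\label{lem:cut}
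Let $X\subseteq Q$ with $|X|\le t$. Suppose that each component $C$ of
$Q\setminus X$ has a subset $Y_C$ such that $|Y_C|\le t$ and $C\setminus Y_C$ is
thin. Then the accepted language has an expression of size at most
$|\Sigma|\cdot2^{6t+O(\log^2N)}$.
\end{lemma}
\begin{proof}
By rules (1) and (3), an acyclic set $U$ has
$\sigma(U)\le|\Sigma|\cdot2^{O(\log^2N)}$. Applying (1) and (3) once more gives
a bound of the same form for thin sets. Now add $Y_C$ using (1), combine the
components using (3), and add $X$ using (1).
\end{proof}

\section{A family of languages of large star height}\label{sec:queue}

Let $m\ge4$ and $\Gamma=\{\keep,\set,\clear\}$. We read a string over $\Gamma$
as a program for a queue of $m$ bits, which initially holds $10^{m-1}$. Each
command removes the first bit and appends a bit at the end. The command $\keep$
appends the bit it removed, $\set$ appends $1$, and $\clear$ appends $0$. The bit
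appended by a command is thus removed exactly $m$ commands later.

\begin{definition}
A program is \emph{safe} if no $\set$ in it removes a $1$. Let $S_m$ be the set
of safe programs. Let $H_m$ be the set of safe programs in which no $\clear$
removes a $0$ and after which the queue holds $1^m$.
\end{definition}

The language $H_m$ is accepted by the DFA $D_m$ with state set $\{0,1\}^m$,
initial state $10^{m-1}$, final state $1^m$, and transitions
\[
  0y\xrightarrow{\keep}y0,\qquad 1y\xrightarrow{\keep}y1,\qquad
  0y\xrightarrow{\set}y1,\qquad 1y\xrightarrow{\clear}y0
  \qquad(y\in\{0,1\}^{m-1}).
\]
Its graph is the binary de Bruijn graph, and it is trim and bideterministic.

The language $S_m$ is not bideterministic, but it is the one whose complement
has a very short description. We therefore transfer the star height of $H_m$ to
$S_m$.

\begin{theorem}\label{thm:safe}
For $m\ge4$, we have $h(S_m)\ge 2^m/(4(m+1))$.
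\end{theorem}

The theorem follows from Theorem~\ref{thm:known}(2) and the next two lemmas.

\begin{lemma}
$h(S_m)\ge h(H_m)$.
\end{lemma}
\begin{proof}
Let $A$ be an NFA for $S_m$ with $\rk(A)=h(S_m)$. Call a run of $A$ \emph{good}
if it is an accepting run on a string of $H_m$. Keep only the states and
transitions that occur in good runs, and declare final only the states in which
good runs end. The resulting NFA $A'$ accepts every string of $H_m$, and
$\rk(A')\le\rk(A)$. It suffices to show that $A'$ accepts nothing else.

If a good run on $uv$ is in state $q$ after reading $u$, label $q$ by the
contents $x$ of the queue after $u$. We claim that this label is unique. Let a
good run on $u'v'$ give $q$ the label $x'$, and suppose that $x_i=1$ and
$x'_i=0$ for some $i$. Consider the commands of $v'$ at positions
$i,i+m,i+2m,\dots$. When $v'$ is executed from $x'$, the queue ends up holding
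$1^m$, so these commands are not all $\keep$. The first one that is not $\keep$
removes a $0$, and is therefore a $\set$. When $v'$ is executed from $x$, the
same $\set$ removes a $1$. So $uv'$ is not safe, although $A$ accepts it. This
contradiction, and its symmetric counterpart, show that $x=x'$.

Every transition of $A'$ occurs in a good run. Hence an $\eps$-transition
preserves the label, and any other transition changes it as $D_m$ does. The
initial state has label $10^{m-1}$ and all final states have label $1^m$. Thus
$L(A')\subseteq H_m$.
\end{proof}

\begin{lemma}
$\rk(D_m)\ge2^m/(4(m+1))$.
\end{lemma}
\begin{proof}
Let $N=2^m$ and start with $X=\emptyset$. While $D_m-X$ has a component with more
than $N/2$ states, add to $X$ a state whose deletion lowers the cycle rank of
that component. Each such component is contained in the previous one, so the
process ends with $|X|\le\rk(D_m)$.

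At most $N^2/2$ ordered pairs of states now lie in a common component of
$D_m-X$. For each other pair $(x,y)$, the graph $D_m-X$ lacks a path from $x$ to
$y$ or a path from $y$ to $x$. Hence for at least $N^2/4$ ordered pairs $(x,y)$,
every path from $x$ to $y$ meets $X$. The $m+1$ factors of length $m$ of the
string $xy$ form such a path. A given state occurs at a given offset in $xy$ for
exactly $N$ pairs. Therefore $(m+1)N|X|\ge N^2/4$.
\end{proof}

\section{Complementing regular expressions}\label{sec:complement}

We now prove the main result. All hidden constants in this section are
absolute.

\begin{theorem}\label{thm:complement}
Let $n$ be sufficiently large.
\begin{enumerate}
\item For every regular expression $r$ over $\Sigma$ of size at most $n$, the
  language $\Sigma^*\setminus L(r)$ has a regular expression of size at most
  $|\Sigma|\cdot2^{O(2^{n/4}\log^4n/n)}$.
\item There is a regular expression $r$ over $\{0,1\}$ of size at most $n$ such
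  that every regular expression for $\Sigma^*\setminus L(r)$ has size at least
  $2^{\Omega(2^{n/4}/n)}$.
\end{enumerate}
In particular, $\log\log c(n)=n/4-\log n+O(\log\log n)$ for every fixed
$\Sigma$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:complement}(2)]
Let $m\ge4$ be an integer not divisible by $3$. Write $B$ for $(0+1)$ and define
\[
  s_m=\bigl((1B+00)B+B^*011\bigr)B^{m-3},\qquad r_m=s_m^*\,011\,B^* .
\]
The expression $r_m$ has alphabetic width $2m+11$ and three stars, so
$|r_m|=4m+24$. Note that $(1B+00)B$ defines the binary strings of length three
that do not begin with $01$. Encode programs by
\[
  \varphi(\keep)=000,\qquad\varphi(\clear)=010,\qquad\varphi(\set)=011 .
\]
We claim that $\varphi(u)\in L(r_m)$ if and only if $u$ is not safe.

Let $u=u_0u_1\cdots$, and number the positions of $\varphi(u)$ from $0$. Call a
position $p$ \emph{active} if the prefix of length $p$ is in $L(s_m^*)$. Then
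$\varphi(u)\in L(r_m)$ if and only if $011$ starts at an active position.
Position $0$ is active and positions $1,\dots,m-1$ are not. A position $p\ge m$
is active if and only if
\begin{itemize}
\item $011$ starts at $p-m$, or
\item $p-m$ is active and $01$ does not start at $p-m$.
\end{itemize}
Indeed, these cases correspond to the two summands available in the last
iteration of $s_m$. In the first case, $B^*$ can absorb the whole prefix of
length $p-m$.

In $\varphi(u)$, the factor $01$ starts only at multiples of $3$, and neither
$3i-m$ nor $3i-2m$ is such a multiple. For $i<m$, it follows that $3i$ is active
if and only if $3i\bmod m$ is active, that is, if and only if $i=0$. For
$i\ge m$, it follows that $3i$ is active if and only if $u_{i-m}=\set$, or
$u_{i-m}=\keep$ and $3(i-m)$ is active. By induction, $3i$ is active exactly
when $u_i$ removes a $1$. Since $011$ starts precisely at the positions $3i$
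with $u_i=\set$, the claim follows.

Thus $\varphi^{-1}(\Sigma^*\setminus L(r_m))=S_m$. Lemma~\ref{lem:decode} and
Theorem~\ref{thm:safe} give
\[
  h(\Sigma^*\setminus L(r_m))\ \ge\ \frac{2^m}{36(m+1)} .
\]
By Theorem~\ref{thm:known}(3), every expression for this language has alphabetic
width, and hence size, $2^{\Omega(2^m/m)}$. The largest admissible $m$ with
$4m+24\le n$ satisfies $m\ge n/4-8$.
\end{proof}

The next three subsections prove Theorem~\ref{thm:complement}(1).

\subsection{The structure of hard expressions}\label{sec:structure}

Fix $r$ with $|r|\le n$, and let $V$ be the node set of $G(r)$. For
$S\subseteq V$ and $x\in\Sigma$, let $S\cdot x$ be the set of nodes reached from
$S$ by zero or more $\eps$-edges followed by one $x$-edge. This defines a DFA
with state set $Q=2^V$. Its initial state contains just the source, and $S$ is
final if the sink cannot be reached from $S$ by zero or more $\eps$-edges. This
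DFA accepts $\Sigma^*\setminus L(r)$, and $\log^2|Q|=O(n^2)$. Put
\[
  \mu=n/4,\qquad \theta=2^{\mu}/n .
\]
It suffices to satisfy the hypothesis of Lemma~\ref{lem:cut} with
$t=O(\theta\log^4n)$. Elements of $V$ are called \emph{nodes} and elements of
$Q$ \emph{states}.

For a string $u$, let $Q\cdot u=\{S\cdot u\mid S\in Q\}$. No path that avoids
$Q\cdot u$ has $u$ as a factor of its label. For a letter $x$, let $w_x$ be its
number of occurrences in $r$, and let $\In_x$ and $\Out_x$ be the sets of nodes
with an incoming and an outgoing $x$-edge, respectively. Both sets have at most
$w_x$ elements, and every state in $Q\cdot x$ is a subset of $\In_x$.

Let $a$ and $b$ be the two most frequent letters of $r$, with $w_a\ge w_b$. The
alphabetic width $w$ is at most $2\mu+\frac12$ by~\eqref{eq:size}, so
$w_b\le\mu+\frac14$. Every other letter occurs at most $w/3$ times. Hence
\begin{equation}\label{eq:X0}
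  X_0=\bigcup_{x\ne a,b}Q\cdot x\qquad\text{satisfies}\qquad
  |X_0|\le1+w2^{w/3}=O(\theta).
\end{equation}
Within $Q\setminus X_0$, all transitions are labeled $a$ or $b$.

\begin{definition}
A node is \emph{plain} if it has one incoming and one outgoing $a$-edge, one
incoming and one outgoing $b$-edge, and no other edges. A \emph{link} is a plain
node whose two outgoing edges lead to the same node, called its
\emph{successor}. A \emph{chain} is a sequence of distinct links, each but the
first being the successor of the previous one.
\end{definition}

\begin{lemma}\label{lem:structure}
At least one of the following holds.
\begin{enumerate}
\item There is a set $X$ of $O(\theta)$ states such that $Q\setminus X$ is thin.
\item We have $|V|\le\mu+O(\log n)$, all but $O(\log n)$ nodes are links, and
  there is a chain of length $\Omega(n/\log n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that (1) fails. The set $Q\setminus(X_0\cup Q\cdot b)$ has only
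$a$-transitions and is thus thin. As $|Q\cdot b|\le2^{w_b}$, we get
$w_b>\mu-\log n$. It then follows from~\eqref{eq:size} that
$w_a\le\mu+O(\log n)$, that only $O(\log n)$ edges have a label other than $a$
or $b$, and that $G(r)$ has at most $2\mu+O(\log n)$ edges.

\smallskip\noindent\emph{Almost all nodes are plain.}
Call $xy\in\{a,b\}^2$ \emph{rare} if $|Q\cdot xy|\le\theta$. Delete $X_0$, and
delete $Q\cdot xy$ for every rare $xy$. If $ab$ or $ba$ is rare, no remaining
closed walk uses both letters, so each component uses at most one letter. If
$aa$ and $bb$ are both rare, a state that is entered from its own component by
one letter can be left within that component only by the other letter. In both
cases the remaining set is thin, contrary to our assumption. So $ab$, $ba$ and
at least one of $aa,bb$ are not rare.

The state $S\cdot xy$ is determined by those nodes of $S\cdot x$ that have an
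outgoing $y$-edge or $\eps$-edge. Hence
\[
  |Q\cdot xy|\le2^{|\In_x\cap\Out_y|+O(\log n)} .
\]
If $xy$ is not rare, then $|\In_x\cap\Out_y|\ge\mu-O(\log n)$, and so $\In_x$
and $\Out_y$ differ in only $O(\log n)$ nodes. The three strings just found
connect all four sets $\In_a,\In_b,\Out_a,\Out_b$ in this way. Their intersection
therefore has at least $\mu-O(\log n)$ nodes. Each of these nodes has at least
two incoming and two outgoing edges, while there are at most $2\mu+O(\log n)$
edges in all. Consequently, at least $\mu-O(\log n)$ nodes are plain, and only
$O(\log n)$ edges enter nodes that are not plain. Every node except the source
has an incoming edge, so only $O(\log n)$ nodes are not plain. As plain nodes
lie in $\In_b$, we get $|V|\le\mu+O(\log n)$.

\smallskip\noindent\emph{Almost all plain nodes are links.}
A plain node $v$ is the new node of some concatenation, and all edges leaving
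$v$ come from its right operand. Starting at this operand, pass to the left
operand for as long as the current subexpression is a concatenation. The
subexpression at which we stop supplies all edges leaving $v$. It is neither a
leaf, which would supply one edge, nor a star, which would supply $\eps$-edges.
So it is a sum, and each summand supplies exactly one edge leaving $v$.

If both summands are leaves, $v$ is a link. Otherwise, descend in the same way
from a summand that is not a leaf. Sums and stars supply at least two edges, so
the descent ends at a leaf that is the left operand of a concatenation. The new
node of that concatenation has a single incoming edge, which comes from $v$.
This node is not plain, and it determines $v$. Hence only $O(\log n)$ plain nodes
are not links.

\smallskip\noindent\emph{There is a long chain.}
A link has two incoming edges, so it is the successor of at most one link. There
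is no cycle of links, since it could not be reached from the source. The links
thus split into disjoint maximal chains. The edges leaving the end of such a
chain enter a node that is not a link, and there are only $O(\log n)$ such edges.
So $\mu-O(\log n)$ links are covered by $O(\log n)$ chains.
\end{proof}

In case (1) of the lemma we are done by Lemma~\ref{lem:cut}. From now on we
assume case (2).

\subsection{A rotating register}

There may be polynomially more states in $Q\cdot a$ than we can afford to count.
We therefore observe the DFA only just after it has read a $b$. The next lemma
finds a long cyclic register which, between two observations, is rotated without
losing any ones, except at a few places.

\begin{lemma}\label{lem:track}
There are a set $X_1$ of at most $\theta$ states, distinct nodes $z_i$ for
$i\in\mathbb Z_M$ with $M=\Omega(n/\log n)$, and a set $E\subseteq\mathbb Z_M$
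of size $O(\log n)$, such that the following hold for all $i\notin E$.
\begin{enumerate}
\item $z_i\in\In_b$.
\item If a path labeled $a^jb$, with $j\ge0$, leads from $S$ to $S'$ and avoids
  $X_1$, then $z_{i-j-1}\in S$ implies $z_i\in S'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y_1,\dots,y_\ell$ be a chain with $\ell=\Omega(n/\log n)$. Write $v\to v'$
if $v'\in\{v\}\cdot a$. Links have no $\eps$-edges. So for $i<\ell$, the step
$y_i\to y_{i+1}$ is the only step out of $y_i$ and the only step into $y_{i+1}$.

Suppose first that $y_\ell$ lies on a cycle of $\to$. Take a simple cycle
$z_0\to\dots\to z_{M-1}\to z_0$ through $y_\ell$. It contains the whole chain, so
$M\ge\ell$. Let $X_1=\emptyset$, and let $E$ consist of the indices $i$ for which
$z_{i-1}$ is not a link. For $i\notin E$, the node $z_i$ is the successor of
$z_{i-1}$, so a $b$-edge leads from $z_{i-1}$ to $z_i$. This gives (1). It also
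gives (2), because $z_{i-j-1}\in S$ implies $z_{i-1}\in S\cdot a^j$.

Suppose now that $y_\ell$ lies on no cycle of $\to$. Choose a positive integer
$T=O(\log n)$ with $|V|-T\le\mu-\log n$; then $T<\ell$ for large $n$. Let $W$ be
the set of nodes from which $y_\ell$ can be reached in zero or more steps. A
walk of $T$ steps that ends in $W$ also starts in $W$. It cannot start at one of
the last $T$ nodes of the chain, for it would then go past $y_\ell$ and remain in
$W$, putting $y_\ell$ on a cycle. So $(S\cdot a^T)\cap W$ depends on only $|W|-T$
bits of $S$, and
\[
  |Q\cdot a^T|\le2^{|W|-T}\cdot2^{|V|-|W|}\le\theta .
\]
Take $X_1=Q\cdot a^T$, $M=\ell$, $z_i=y_{i+1}$ for $0\le i<\ell$, and
$E=\{0,\dots,T-1\}$. Then (1) is clear. A path as in (2) has $j<T$. For $i\ge T$
we thus have $i-j-1\ge0$, and the chain contains a path labeled $a^jb$ from
$z_{i-j-1}$ to $z_i$.
\end{proof}

\subsection{The smallest window}

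Let $K=\lceil2\log n\rceil$. For a step size $g$, the \emph{window} at
$i\in\mathbb Z_M$ is the sequence
\[
  i,\ i+g,\ \dots,\ i+(K-1)g .
\]
We choose $g\le K|E|^2+1$ so that no window contains two indices of $E$. This is
possible: for large $n$, all these candidates satisfy $Kg<M$, so each triple
$(e,e',d)$ with $e,e'\in E$ and $1\le d<K$ rules out at most one $g$ through the
congruence $dg\equiv e-e'\pmod M$. The inequality $Kg<M$ also shows that the
indices of a window are distinct. A window is \emph{dirty} if it meets $E$, and
\emph{clean} otherwise. At most $K|E|$ windows are dirty.

For a state $S$, define
\[
  \val_i(S)=\sum_{\substack{0\le d<K\\ z_{i+dg}\in S}}2^d,
  \qquad \Psi(S)=\min_{i\in\mathbb Z_M}\val_i(S).
\]
Let $X_2$ be the set of states $S\subseteq\In_b$ for which some dirty window
attains this minimum.

\begin{lemma}\label{lem:window}
\begin{enumerate}
\item If a path labeled $a^jb$ leads from $S$ to $S'$ and avoids $X_1\cup X_2$,
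  then $\Psi(S)\le\Psi(S')$.
\item For each value $\psi$, only $O(\theta)$ states $S\subseteq\In_b$ have
  $\Psi(S)=\psi$.
\item $|X_2|=O(\theta\log^4n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $S'\subseteq\In_b$ and $S'\notin X_2$, so $\Psi(S')=\val_i(S')$ for
a clean window $i$. Applying Lemma~\ref{lem:track}(2) to each index of this
window gives $\val_i(S')\ge\val_{i-j-1}(S)\ge\Psi(S)$.

For the other two parts, let $S$ be a uniformly random subset of $\In_b$. There
are at most $2^{w_b}=O(2^\mu)$ such subsets. By Lemma~\ref{lem:track}(1), the
events $z_i\in S$ for $i\notin E$ are independent and have probability $1/2$.

(2) Each window has at least $K-1$ indices outside $E$, so it has value $\psi$
with probability at most $2^{1-K}$. Since $M\le|V|\le2n$, some window has value
$\psi$ with probability at most $4/n$.

(3) Fix a dirty window. The windows at $dKg+d'$, for $0\le d'<g$ and
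$0\le d<\lfloor M/(Kg)\rfloor$, are pairwise disjoint, and there are at least
$M/K-g$ of them. Discard the at most $|E|+K$ that meet $E$ or the fixed window.
This leaves $J=\Omega(n/\log^2n)$ windows, with values $\xi_1,\dots,\xi_J$.

The fixed window has exactly one index in $E$. Let $\xi_0$ be its value after the
corresponding digit is replaced by a fresh random bit. Then $\xi_0,\dots,\xi_J$
are independent and uniform on $\{0,\dots,2^K-1\}$. If the fixed window attains
$\Psi(S)$ and the fresh bit is $0$, then $\xi_0\le\min(\xi_1,\dots,\xi_J)$. By
symmetry, $\xi_0$ is strictly smaller than all the others with probability at
most $1/(J+1)$. It equals one of them with probability at most $J2^{-K}\le2/n$.
So the fixed window attains $\Psi(S)$ with probability at most
\[
  2\Bigl(\frac1{J+1}+\frac2n\Bigr)=O\Bigl(\frac{\log^2n}{n}\Bigr).
\]
Summing over the $O(\log^2n)$ dirty windows proves the claim.
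\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complement}(1)]
Let $X=X_0\cup X_1\cup X_2$, so that $|X|=O(\theta\log^4n)$. For a component $C$
of $Q\setminus X$, let $Y_C$ be the set of states of $C$ that are entered by a
$b$-transition from $C$. Then $C\setminus Y_C$ has only $a$-transitions and is
thin.

Let $S,S'\in Y_C$. Some path within $C$ leads from $S$ to $S'$ and ends with a
$b$-transition. Its label is a concatenation of strings of the form $a^jb$, so
$\Psi(S)\le\Psi(S')$ by Lemma~\ref{lem:window}(1). By symmetry, $\Psi$ is
constant on $Y_C$. All states of $Y_C$ are subsets of $\In_b$, so
$|Y_C|=O(\theta)$ by Lemma~\ref{lem:window}(2). Lemma~\ref{lem:cut} now yields an
expression of size $|\Sigma|\cdot2^{O(\theta\log^4n)}$.
\end{proof}

Much of the literature measures expressions by alphabetic width. The same
arguments give the leading constant for that measure.

\begin{corollary}\label{cor:width}
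Fix $\Sigma$, and let $c'(w)$ be the alphabetic width needed, in the worst case,
for the complement of an expression of alphabetic width at most $w$. Then
$\Omega(2^{w/2}/w)\le\log c'(w)\le O(2^{w/2})$.
\end{corollary}
\begin{proof}
The lower bound holds because $r_m$ has alphabetic width $2m+11$. For the upper
bound, assume $|r|=O(w)$ by Theorem~\ref{thm:known}(5), and consider the DFA of
Section~\ref{sec:structure}. The set $X=X_0\cup Q\cdot b$ has at most
$1+w2^{w/3}+2^{w/2}$ states, and $Q\setminus X$ is thin. Apply
Lemma~\ref{lem:cut}.
\end{proof}

\section{Intersecting regular expressions}\label{sec:intersection}

In this section, $\Sigma$ and $k\ge2$ are fixed, and hidden constants may depend
on them.

\begin{theorem}\label{thm:intersection}
Let $n_1\ge\dots\ge n_k$, with $n_k$ sufficiently large, and put
\[
  P=n_2\cdots n_k\bigl(1+\log(n_1/n_2)\bigr).
\]
\begin{enumerate}
\item For all regular expressions $r_1,\dots,r_k$ with $|r_i|\le n_i$, the
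  language $\bigcap_iL(r_i)$ has a regular expression of size $2^{O(P)}$.
\item There are regular expressions $r_1,\dots,r_k$ over $\{0,1\}$ with
  $|r_i|\le n_i$ such that every regular expression for $\bigcap_iL(r_i)$ has
  size $2^{\Omega(P)}$.
\end{enumerate}
\end{theorem}

For equal sizes the bound reads $2^{\Theta(n^{k-1})}$. Part (1) for $k=2$ is due
to Gruber and Holzer~\cite{GH13}. Their lower bound~\cite{GH08} uses a product of
two directed cycles. To gain the logarithmic factor we use paths that can be
traversed in both directions. The \emph{grid} with sides $\ell_1,\dots,\ell_k$
has node set $\prod_i\{0,\dots,\ell_i-1\}$, with edges in both directions between
nodes at distance one.

\begin{lemma}\label{lem:grid}
Let $\ell_1\ge\dots\ge\ell_k$ and $t=\lfloor\ell_2\cdots\ell_k/(10k)\rfloor$. The
grid with sides $\ell_1,\dots,\ell_k$ has cycle rank at least
$t\,(1+\lfloor\log(\ell_1/\ell_2)\rfloor)$.
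\end{lemma}
\begin{proof}
We may assume $t\ge1$. Let $G$ be a grid with sides
$2^j\ell_2,\ell_2,\dots,\ell_k$, where $j\ge0$, and let $N$ be its number of
nodes. Join each ordered pair of nodes by the path that corrects the coordinates
one after another. A given node lies on the $i$th segment of such a path for at
most $N\cdot2^j\ell_2$ pairs. So it lies on at most a fraction
$k/(\ell_2\cdots\ell_k)$ of all paths. If $|X|\le2t$, at least $4/5$ of all pairs
therefore remain connected in $G-X$. Hence $G-X$ has a component with at least
$4N/5$ nodes, which we denote by $C(G,X)$.

We show by induction on $j$ that $\rk(C(G,X))\ge(j+1)t$ whenever $|X|\le t$. Add
$t$ nodes to $X$, one at a time, each time choosing a node whose deletion lowers
the cycle rank of the current large component. Each new large component is
contained in the previous one. The resulting set $X'$ thus satisfies
$|X'|\le2t$ and
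\[
  \rk(C(G,X))\ge t+\rk(C(G,X')).
\]
This settles $j=0$. If $j>0$, halve $G$ along its first side. One half $G'$
contains at most $t$ nodes of $X'$. The component $C(G',X'\cap G')$ has at least
$2N/5$ nodes, so it meets $C(G,X')$ and is contained in it. By induction its
cycle rank is at least $jt$, which completes the step.

The lemma follows by taking $X=\emptyset$ and
$j=\lfloor\log(\ell_1/\ell_2)\rfloor$, and passing to a subgrid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intersection}]
(1) Let $V_i$ be the node set of $G(r_i)$, so that $|V_i|\le2n_i$. The
intersection is accepted by the NFA on $V_1\times\dots\times V_k$ in which either
one coordinate follows an $\eps$-edge or all coordinates follow edges with the
same letter. Let $f(x,y)$ be the maximum of
\[
  \log\sigma(W_1\times W_2\times V_3\times\dots\times V_k)
\]
over all $W_1\subseteq V_1$ and $W_2\subseteq V_2$ with $|W_1|\le x$ and
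$|W_2|\le y$. If $x<1$ or $y<1$, then $f(x,y)=\log\sigma(\emptyset)=O(1)$.

Otherwise, put $Z=|V_3|\cdots|V_k|$ and split $W_1$ into $X,W',W''$ by
Theorem~\ref{thm:known}(4). At most $3yZ$ states of the product set have their
first coordinate in $X$, and no transition joins the parts over $W'$ and $W''$.
Lemma~\ref{lem:rules}(1,2) gives the first inequality below, and the second is
symmetric:
\[
  f(x,y)\le f(2x/3,y)+11yZ,\qquad f(x,y)\le f(x,2y/3)+11xZ .
\]
Applying the first inequality $O(1+\log(n_1/n_2))$ times yields
$f(2n_1,2n_2)\le f(2n_2,2n_2)+O(P)$. Applying both yields
$f(y,y)\le f(2y/3,2y/3)+22yZ$ for $y\ge1$, so $f(2n_2,2n_2)=O(n_2Z)=O(P)$. The
NFA has one final state, distinct from its initial state, so its language has an
expression of size at most $2^{f(2n_1,2n_2)}$.

(2) Let $\Delta=\{a_1,b_1,\dots,a_k,b_k\}$, and let $d_i$ be the sum of all
letters of $\Delta$ other than $a_i$ and $b_i$. Define
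\[
  e_{i,1}=d_i^*,\qquad e_{i,\ell+1}=(d_i+a_i\,e_{i,\ell}\,b_i)^* .
\]
These are the familiar expressions for a bounded counter (see~\cite{GH14}), with
loops added. If $a_i$ increments the counter and $b_i$ decrements it, then
$e_{i,\ell}$ defines the strings that take it from $0$ back to $0$ while staying
within $\{0,\dots,\ell-1\}$.

Let $\varphi$ map the letters of $\Delta$ to distinct binary strings of equal
length. For a constant $\kappa$, replacing each letter of $e_{i,\ell}$ by its code
gives an expression of size at most $\kappa\ell$. Put
$\ell_i=\lfloor n_i/\kappa\rfloor$, and let $r_i$ be the encoded version of
$e_{i,\ell_i}$. Since $\varphi$ is injective on $\Delta^*$,
\[
  \varphi^{-1}\Bigl(\bigcap_iL(r_i)\Bigr)=\bigcap_iL(e_{i,\ell_i}).
\]
The right-hand side is accepted by a trim bideterministic DFA whose graph is the
grid with sides $\ell_1,\dots,\ell_k$, with the origin as initial and final
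state. By Theorem~\ref{thm:known}(2) and Lemma~\ref{lem:grid}, it has star height
$\Omega(P)$. By Lemma~\ref{lem:decode}, so has $\bigcap_iL(r_i)$.
Theorem~\ref{thm:known}(3) completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined the logarithm of the worst-case size of a complement to be
$2^{n/4}/n$, up to a factor $O(\log^4n)$. For the intersection of a fixed number
of expressions we have determined it up to a constant factor. Two letters suffice
for both lower bounds, and larger fixed alphabets do not help.

We do not know whether the factor $\log^4n$ can be removed entirely. For
alphabetic width, Corollary~\ref{cor:width} leaves a factor $w$ open. That
measure does not charge for stars, so Lemma~\ref{lem:structure} does not apply,
and expressions with many nested stars might beat the shift register. Finally,
our results do not give the constant in the top exponent for expressions with
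arbitrarily many, possibly nested, intersections.

\end{document}
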